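\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\pr{\mathrm{P}}
\def\ex{\mathrm{E}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}
\def\QQ{\mathbb{Q}}
\def\ct{\operatorname{ct}}
\def\re{\operatorname{Re}}

\begin{document}

\title[Products of any number of maximal cycles]{Separation probabilities for the product of any number of random maximal cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be the product of $k$ independent random cycles of length $N$. For $k=2$, the probability that $\sigma$ separates given sets is known to be a rational function of $N$ on each parity class. For every $k$, we express this probability, and any other that concerns the arrangement of given elements in the cycles of $\sigma$, through rational functions and $\lfloor (k-1)/2\rfloor$ basic sums. We prove that this number is optimal for every nontrivial separation probability, and we find all the statistics for which it is not. The method also proves Franel's conjecture on the minimal order of recurrences for sums of powers of binomial coefficients.
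\end{abstract}

\maketitle

\section{Introduction}
Given a permutation $\omega$ of $[N]=\{1,\dots,N\}$, erase the elements larger than $\ell$ from its cycle notation. What is left is a permutation $\omega|_\ell$ of $[\ell]$, which records which elements of $[\ell]$ share a cycle of $\omega$, and in what order. If $\omega$ is uniformly random, then so is $\omega|_\ell$, and questions about it have answers that do not depend on $N$.

We consider instead $\sigma=\sigma_1\cdots\sigma_k$, where $k\ge2$ and the $\sigma_i$ are independent, uniformly random cycles of length $N$. The best known question about $\sigma|_\ell$ is that of separation. Split $[\ell]$ into nonempty sets of sizes $\ell_1,\dots,\ell_t$, and let $p(N,\vec\ell;k)$ be the probability that no cycle of $\sigma$ meets two of these sets. How does this probability depend on $N$?

\subsection{Motivation and recent results}
For $k=2$ the answer is known in great detail. Stanley \cite{Stanley2} found the probability that $1$ and $2$ are in the same cycle. Bernardi, Du, Morales and Stanley \cite{BDMS} wrote $p(N,\vec\ell;2)$ as a sum of $\ell-t+2$ terms, each a rational function of $N$ once the parity of $N$ is fixed. B\'ona and Pittel \cite{BP} used characters to obtain a second formula of the same length. F\'eray and Rattan \cite{FR} proved rationality for the {\em strong} separation probabilities, where each set must also lie within one cycle, and Chen \cite{Chen} gave an explicit formula for them. Their partial fraction expansions were found by Mui \cite{Mui} for one set, and very recently by Desai \cite{Desai} in general. The paper \cite{Desai} also treats products of cycles of bounded length.

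For $k\ge3$, the best result that we know of is in \cite{BP}. It expresses $p(N,\vec\ell;k)$ as a sum whose number of terms grows linearly with $N$. This leaves open whether there are short formulas like those for $k=2$, and, if not, what takes their place.

\subsection{Overview: methods and results}
We answer both questions for all $k$, and for all statistics of $\sigma|_\ell$. Throughout the paper,
\[
m=k-1,\qquad d=\left\lfloor\frac{k-1}{2}\right\rfloor .
\]
In Section \ref{formula} we show that, on each parity class of $N$, the expectation of any function of $\sigma|_\ell$ is a linear combination of $1$ and $d$ basic sums. The coefficients are rational functions of $N$, and they are computed in a number of steps that does not depend on $N$. The basic sums depend neither on $\ell$ nor on the function. This is Theorem \ref{main1}. For $k=2$ no sum is needed, as in the results above. For $k=3$ one sum is needed, and it is essentially the probability that $\sigma$ is a maximal cycle; see Corollary \ref{three}.

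In Section \ref{indep} we prove that $1$ and the basic sums are linearly independent over $\QQ(N)$. A congruence modulo large primes turns this into a statement about {\em positive} powers of binomial coefficients, which we prove analytically. As a by-product, Corollary \ref{franel} shows that $\sum_r\binom sr^m$ satisfies no recurrence with polynomial coefficients of order less than $\lfloor (m+1)/2\rfloor$. Franel conjectured in 1895 that this is the exact order. Stoll \cite{Stoll} proved the upper bound, and Straub and Zudilin \cite{SZ} proved the lower bound for recurrences obtained by creative telescoping. The unrestricted lower bound is stated as open in \cite{SZ}, and we are not aware of a later proof.

Independence does not exclude that a particular probability is simpler than the rest. To measure this, fix the parity of $N$. The {\em order} of a sequence $F$ is the least $\rho\ge0$ for which there are $\alpha_0,\dots,\alpha_\rho\in\QQ[N]$, not all zero, such that
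\[
\alpha_0(N)F(N)+\alpha_1(N)F(N+2)+\dots+\alpha_\rho(N)F(N+2\rho)
\]
agrees with a rational function for all large $N$ of that parity. Thus order $0$ means rational. Our main result, Theorem \ref{main2} in Section \ref{order}, determines the order of the expectation of every statistic of $\sigma|_\ell$. In particular, for all $k\ge2$, all $\vec\ell$ with $t\ge2$, and both parities,
\[
p(N,\vec\ell;k)\ \text{ has order exactly }\ \left\lfloor\frac{k-1}{2}\right\rfloor .
\]
So formulas like those of \cite{BDMS,BP} exist only for $k=2$. For $k\ge3$, every expectation is either constant or of order exactly $d$, with one exception. The exception comes from the following identity, which holds for $k=4$ and odd $N\ge3$:
\begin{equation}\label{sporadic}
5\,\pr(\sigma|_3\text{ is the identity})-\pr(\sigma|_3\text{ is a cycle})=\frac12+\frac{3}{(N+1)(N-2)}.
\end{equation}

Finally, in Section \ref{giant}, we show that the same $d$ sums suffice when the factors come from arbitrary conjugacy classes having a cycle of length $N-O(1)$.

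\section{Preliminaries}\label{prelim}
We write $(a)_b$ and $a^{(b)}$ for the falling and rising factorials, and $\ii$ for the imaginary unit. For $\la\vdash N$, let $\chi^\la$ be the irreducible character of $S_N$ and $f^\la$ its degree. Let $f^{\la/\nu}$ be the number of standard tableaux of shape $\la/\nu$. The content $\ct(\square)$ of a cell is its column index minus its row index.

As in \cite{BP}, we start from Fourier inversion. If the $\sigma_i$ are independent and uniform on conjugacy classes $C_i$, then
\begin{equation}\label{fourier}
\pr(\sigma_1\cdots\sigma_k=\omega)=\frac1{N!}\sum_{\la\vdash N}(f^\la)^{1-k}\chi^\la(\omega)\prod_{i=1}^k\chi^\la(C_i);
\end{equation}
see also \cite[Exercise 7.67]{Stanley}. Let $\chi_N^r$ be the character of the hook $(N-r,1^r)$. It has degree $\binom{N-1}r$ and takes the value $(-1)^r$ on a maximal cycle. All the other irreducible characters vanish on a maximal cycle.

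The map $\omega\mapsto\omega|_\ell$ is the canonical projection of Kerov, Olshanski and Vershik \cite{KOV}. Its effect on characters follows from standard properties of the Jucys--Murphy elements.

\begin{lemma}\label{proj}
For $\tau\in S_\ell$ and $\la\vdash N$, we have
\begin{equation}\label{projgen}
\sum_{\omega:\ \omega|_\ell=\tau}\chi^\la(\omega)=\sum_{\nu\vdash\ell,\ \nu\subseteq\la}f^{\la/\nu}\chi^\nu(\tau)\prod_{\square\in\la/\nu}\bigl(1+\ct(\square)\bigr).
\end{equation}
In particular, for $1\le r\le N-1$,
\begin{equation}\label{projhook}
\sum_{\omega:\ \omega|_\ell=\tau}\chi_N^r(\omega)=(N-\ell)!\sum_{j=1}^{\ell-1}(-1)^{r-j}\binom{N-r}{\ell-j}\binom{r-1}{j-1}\chi_\ell^j(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $X_i=(1\,i)+\dots+(i-1\ i)$. Inserting $\ell+1,\dots,N$ one at a time shows that the sum of all $\omega$ with $\omega|_\ell=\tau$ is $\tau(1+X_{\ell+1})\cdots(1+X_N)$. In Young's basis, $X_i$ multiplies the vector of a standard tableau by the content of the cell containing $i$; see \cite{OV}. The tableaux with a given filling of $\la/\nu$ by $\ell+1,\dots,N$ span a copy of the irreducible $S_\ell$-module indexed by $\nu$. Taking traces gives \eqref{projgen}.

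Now let $\la=(N-r,1^r)$ and $\nu=(\ell-j,1^j)$. For $j=0$, the shape $\la/\nu$ has a cell of content $-1$, so the term vanishes. For $j\ge1$, the coefficient of $\chi^j_\ell(\tau)$ is
\[
\binom{N-\ell}{r-j}\cdot\frac{(N-r)!}{(\ell-j)!}\cdot(-1)^{r-j}\frac{(r-1)!}{(j-1)!},
\]
which is the one in \eqref{projhook}.
\end{proof}

\section{Distribution of the permutation induced by $\sigma$ on $[\ell]$}\label{formula}
We center the index of a hook, and set
\[
x=r-\frac{N-1}2,\qquad c=\frac{N+1}2,\qquad \eps=(-1)^{m(N-1)}.
\]
Thus $r+1=c+x$ and $N-r=c-x$. For a polynomial $P$ in $x$, with coefficients in $\QQ(N)$, define
\[
S_P(N)=\sum_{r=0}^{N-1}w(N,r)P(N,x),\qquad w(N,r)=(-1)^{mr}\binom{N-1}r^{-m}.
\]
Let $M_a(N)=S_{x^a}(N)$. The {\em basic sums} are the $M_a$ with $a$ in the set
\[
A=\{a:\ 0\le a\le m-2,\ (-1)^a=\eps\}.
\]
This set has $d$ elements for either parity of $N$.

Given $\ell\ge2$ and a statistic $\varphi:S_\ell\to\QQ$, let $\bar\varphi$ be its average over $S_\ell$, and let $F(N)=\ex[\varphi(\sigma|_\ell)]$. Introduce
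\begin{equation}\label{defK}
\begin{aligned}
h_j&=\sum_{\tau\in S_\ell}\varphi(\tau)\chi_\ell^j(\tau),\qquad 1\le j\le\ell-1,\\
K(N,x)&=\sum_{j=1}^{\ell-1}(-1)^jh_j\binom{N-r}{\ell-j}\binom{r-1}{j-1}.
\end{aligned}
\end{equation}
Here the binomial coefficients are read as polynomials in $N$ and $x$. To get $F(N)=p(N,\vec\ell;k)$, take for $\varphi$ the indicator of the Young subgroup $S_{\ell_1}\times\dots\times S_{\ell_t}$. Then, by Young's rule,
\begin{equation}\label{young}
\bar\varphi=\frac{\prod_i\ell_i!}{\ell!},\qquad h_j=\binom{t-1}{j}\prod_i\ell_i!.
\end{equation}

\begin{theorem}\label{main1}
For all $k\ge2$ and $N\ge\ell$, we have
\begin{equation}\label{F=}
F(N)=\bar\varphi+\frac1{(N)_\ell}\left[\sum_{j=1}^{\ell-1}h_j\binom N{\ell-j}+\sum_{a=0}^{\ell-1}M_a(N)\,[x^a]K\right].
\end{equation}
Here $M_a(N)=0$ unless $(-1)^a=\eps$, and for every $e\ge0$,
\begin{multline}\label{rec}
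2\sum_{\substack{1\le b\le m+e\\ b\text{ odd}}}M_{m+e-b}(N)\,[y^b](1+cy)^m(1+y/2)^e\\
=(-N)^m(N/2)^e\bigl[(-1)^{mN}-(-1)^e\bigr].
\end{multline}
Consequently, for each parity there are $R,R_a\in\QQ(N)$, with denominators dividing $(N)_\ell\prod_{e=0}^{\ell-m}(m(N+1)+e)$, such that for all $N\ge\ell$ of that parity,
\begin{equation}\label{short}
F(N)=R(N)+\sum_{a\in A}R_a(N)M_a(N).
\end{equation}
\end{theorem}

\begin{proof}
Combine \eqref{fourier} with \eqref{projhook}. The trivial character contributes $\bar\varphi$, and the hook with $r\ge1$ contributes $w(N,r)K(N,x)/(N)_\ell$. At $r=0$ the polynomial $K$ takes the value $-\sum_jh_j\binom N{\ell-j}$. Adding and subtracting this term gives \eqref{F=}. The substitution $r\mapsto N-1-r$ changes the sign of $x$ and multiplies $w$ by $\eps$, so $M_a=0$ unless $(-1)^a=\eps$.

For a polynomial $q$, define
\begin{equation}\label{defT}
(Tq)(x)=(x+c)^mq(x+\tfrac12)-(x-c)^mq(x-\tfrac12).
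\end{equation}
For $0\le r\le N-2$ we have $w(N,r)(r+1)^m=w(N,r+1)(r+1-N)^m$. So the sum $S_{Tq}$ telescopes:
\begin{equation}\label{tele}
S_{Tq}(N)=(-N)^m\bigl[(-1)^{mN}q(N/2)-q(-N/2)\bigr].
\end{equation}
For $q=x^e$ this is \eqref{rec}. The polynomial $Tx^e$ has degree $m+e-1$, it has the parity of that number, and its leading coefficient is $m(N+1)+e$. Hence \eqref{rec} expresses $M_{m+e-1}$ through the earlier $M_a$. Using it for $e=\ell-m,\dots,1,0$ turns \eqref{F=} into \eqref{short}.
\end{proof}

{\bf Note.} Reducing a polynomial modulo an operator like $T$ is a standard device of hypergeometric summation; see Hou, Mu and Zeilberger \cite{HMZ}, who also make use of symmetry. For $k=2$ and $e=0$, equation \eqref{rec} is Sury's identity \cite{Sury}, which is used in \cite{BP}.

\subsection{When $k=3$}
Now $A=\{0\}$. By \eqref{fourier}, $M_0(N)=N\kappa_N$, where
\[
\kappa_N=\pr(\sigma\text{ is a maximal cycle})=\frac1N\sum_{r=0}^{N-1}\binom{N-1}r^{-2}.
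\]
In this case the recurrence can be solved explicitly.

\begin{corollary}\label{three}
Let $k=3$, and let $\nabla$ be the backward difference in $r$. Then
\[
F(N)=\bar\varphi+\frac1{(N)_\ell}\left[\sum_{j=1}^{\ell-1}h_j\binom N{\ell-j}+\sum_{e=0}^{\ell-1}\frac{W_e}{e!}\,(\nabla^eK)\big|_{r=-1}\right],
\]
where
\[
W_e=\frac{\bigl((N+1)^{(e)}\bigr)^2}{(2N+2)^{(e)}}\left[N\kappa_N+N^2\sum_{b=0}^{e-1}\frac{\bigl((N+1)^{(b)}-b!\bigr)(2N+2)^{(b)}}{\bigl((N+1)^{(b+1)}\bigr)^2}\right].
\]
\end{corollary}

\begin{proof}
Expand $K$ in the basis $(r+1)^{(e)}$ by Newton's formula, and define $W_e=\sum_rw(N,r)(r+1)^{(e)}$. Equation \eqref{tele}, with $q(r-N/2)=(r+1)^{(e)}$, reads
\[
(2N+2+e)W_{e+1}-(N+1+e)^2W_e=N^2\bigl[(N+1)^{(e)}-e!\bigr].
\]
As $W_0=N\kappa_N$, the stated formula for $W_e$ follows by induction.
\end{proof}

\begin{example}
For the product of three maximal cycles,
\begin{align*}
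p(N,(1,1);3)&=\frac{(N+1)(1-\kappa_N)}{2(N-1)},\\
p(N,(1,1,1);3)&=\frac16+\frac{6N-(N+1)(N+2)\kappa_N}{2(N-1)(N-2)(2N+3)}.
\end{align*}
\end{example}

\section{Independence of the basic sums}\label{indep}
In this section and the next one, $k\ge3$, so $m\ge2$. We fix the parity of $N$, and hence $\eps$ and $A$. Two sequences are identified if they agree for all large $N$ of this parity.

Let $\mathcal P$ be the space of all $P\in\QQ(N)[x]$ with $P(N,-x)=\eps P(N,x)$. Call $P\in\mathcal P$ {\em null} if $P=Tq$ for some $q\in\QQ(N)[x]$. By the proof of Theorem \ref{main1}, every $P\in\mathcal P$ is, in a unique way, the sum of a null polynomial and a linear combination of the $x^a$, $a\in A$. If $P$ is null, then $S_P$ is rational by \eqref{tele}. Our goal is the converse.

\begin{theorem}\label{independence}
If $P\in\mathcal P$ and $S_P$ is rational, then $P$ is null. Thus $1$ and the $d$ basic sums are linearly independent over $\QQ(N)$.
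\end{theorem}

\subsection{Sums of powers of binomial coefficients}
Let $g(\theta)=2\cos(\theta/2)$. For an integer $j$ with $|j|<m$, put
\[
\Theta_j=\{\theta\in(-\pi,\pi)^m:\ \theta_1+\dots+\theta_m=\pi j\},\qquad G(\theta)=\prod_{a=1}^mg(\theta_a).
\]
We give $\Theta_j$ the measure $d\theta=d\theta_1\cdots d\theta_{m-1}$. The function $-\log G$ is real analytic and strictly convex on $\Theta_j$, and it tends to infinity at the boundary. So $G$ has a unique maximum on $\Theta_j$, at the {\em center} $\theta_1=\dots=\theta_m=\pi j/m$. The maximal value $G_j=g(\pi j/m)^m$ is strictly decreasing in $|j|$.

For a positive integer $s$ and a polynomial $Q$, we have
\[
e^{\ii s\theta/2}\,Q(-\ii\partial_\theta)\,g(\theta)^s=\sum_{r=0}^s\binom srQ(r-s/2)\,e^{\ii r\theta}.
\]
Convolve this function on the circle with $m-1$ copies of $e^{\ii s\theta/2}g(\theta)^s$, and evaluate the result at $\delta\pi$, where $\delta$ is an integer. We obtain
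\begin{equation}\label{slices}
\begin{gathered}
\sum_{r=0}^s(-1)^{\delta r}\binom sr^mQ(r-s/2)=(2\pi)^{1-m}\sum_{\substack{|j|<m\\ j\equiv\delta\ (\mathrm{mod}\ 2)}}\ii^{js}I_j(Q;s),\\
I_j(Q;s):=\int_{\Theta_j}G(\theta)^s\,\frac{Q(-\ii\partial_{\theta_1})\,g(\theta_1)^s}{g(\theta_1)^s}\,d\theta.
\end{gathered}
\end{equation}
Integrals of this kind were used by de Bruijn \cite{deBruijn} to estimate alternating sums of powers of binomial coefficients. The key point for us is that different $\Theta_j$ cannot cancel each other.

\begin{lemma}\label{nocancel}
For $0\le j<m$, let $u_j$ be a complex polynomial in $s$, $G(\theta)$ and $\tan(\theta_1/2)$, and let $L_j(s)=\int_{\Theta_j}G^su_j\,d\theta$. If $\sum_jL_j(s)=0$ for all $s$ in an infinite increasing arithmetic progression, then $L_j(s)=0$ for every $j$ and all large $s$.
\end{lemma}

\begin{proof}
Let $v_j=-\log G_j$. Let $u$ be the coefficient of a power of $s$ in $u_j$. It is real analytic on $\Theta_j$, and bounded by a constant times a power of $1/G$. Define
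\[
U(v)=\int_{\Theta_j\cap\{-\log G\le v\}}u\,d\theta .
\]
This function is continuous, vanishes for $v\le v_j$, and grows at most exponentially. It is also real analytic for $v>v_j$. Indeed, along every ray from the center, $-\log G$ increases to infinity with a positive derivative. By the implicit function theorem, the distance at which it reaches $v$ is an analytic function of $v$ and of the direction. The claim follows by integration in polar coordinates.

For large $s$, we have $\int_{\Theta_j}G^su\,d\theta=s\int_{v_j}^\infty e^{-sv}U(v)\,dv$. Dividing a Laplace transform by $s$ amounts to replacing $U$ by its primitive from $v_j$, and this preserves all the properties above. So, if $B$ exceeds the degrees in $s$ of all the $u_j$, then
\[
L_j(s)=s^B\int_{-\infty}^\infty e^{-sv}\psi_j(v)\,dv,
\]
where $\psi_j$ is continuous, of at most exponential growth, zero for $v\le v_j$, and analytic for $v>v_j$.

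A Laplace transform is determined by its values on an arithmetic progression (Lerch's theorem), so $\sum_j\psi_j=0$. Now $v_0<v_1<\dots<v_{m-1}$. On $(v_0,v_1)$ the sum reduces to $\psi_0$, so $\psi_0$ vanishes there, and by analyticity it vanishes everywhere. The same argument then applies to $\psi_1,\psi_2,\dots$ in turn.
\end{proof}

We will also use the simplest form of Laplace's method. If $u$ is continuous on $\Theta_j$ and bounded by a constant times a power of $1/G$, then
\begin{equation}\label{laplace}
\lim_{s\to\infty}\frac{\int_{\Theta_j}G^su\,d\theta}{\int_{\Theta_j}G^s\,d\theta}=u(\pi j/m,\dots,\pi j/m).
\end{equation}

\begin{corollary}[Franel's conjecture]\label{franel}
Let $Z(s)=\sum_r\binom sr^m$. Suppose that $\sum_{b=0}^\rho\alpha_b(s)Z(s+b)=0$ for all large $s$, where the $\alpha_b$ are polynomials, not all zero. Then $\rho\ge\lfloor(m+1)/2\rfloor$.
\end{corollary}

\begin{proof}
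By \eqref{slices} with $\delta=0$ and $Q=1$, we have $Z(s)=\sum_j\beta_j\ii^{js}\int_{\Theta_j}G^s\,d\theta$. Here $j$ runs over the even integers in $[0,m)$, and the $\beta_j$ are positive constants. Apply Lemma \ref{nocancel} to the recurrence, along the even values of $s$. For each of these $j$ and all large $s$, we get
\[
\int_{\Theta_j}G^s\sum_{b=0}^\rho\alpha_b(s)(\ii^jG)^b\,d\theta=0.
\]
Let $D$ be the largest degree of the $\alpha_b$. By \eqref{laplace}, the number $\ii^jG_j$ is a root of the nonzero polynomial $\sum_by^b\,[s^D]\alpha_b(s)$. This gives $\lfloor(m+1)/2\rfloor$ distinct roots of a polynomial of degree at most $\rho$.
\end{proof}

We return to $\mathcal P$. Call an integer $s\ge0$ {\em admissible} if $s\equiv N-1\pmod 2$, so that $(-1)^{ms}=\eps$. For $P\in\mathcal P$, define
\[
\Phi_P(s)=\sum_{r=0}^s(-1)^{mr}\binom sr^mP(-1-s,\,r-s/2).
\]

\begin{lemma}\label{Phi}
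If $P\in\mathcal P$ and $\Phi_P(s)=0$ for all large admissible $s$, then $P$ is null.
\end{lemma}

\begin{proof}
At $N=-1-s$ and $x=r-s/2$, we have $x+c=r-s$ and $x-c=r$. Since $(s-r)\binom sr=(r+1)\binom s{r+1}$, the sum $\Phi_{Tq}(s)$ telescopes to zero for large $s$. So, after subtracting a null polynomial and clearing denominators, we may assume that
\[
Q_s(x):=P(-1-s,x)=\sum_{a\in A}\alpha_a(s)x^a,
\]
with polynomials $\alpha_a$. We have to show that they are zero.

Use \eqref{slices} with $\delta=m$. Replacing $\theta$ by $-\theta$ gives $I_{-j}(Q_s;s)=\eps I_j(Q_s;s)$. Also $\ii^{-js}\eps=\ii^{js}$ for admissible $s$. Hence the terms $j$ and $-j$ in \eqref{slices} are equal. Next, $g^{-s}(-\ii\partial_\theta)^ag^s$ is a polynomial in $s$ and $\tan(\theta/2)$. It has degree $a$ in $s$, with leading coefficient $\bigl(\frac\ii2\tan\frac\theta2\bigr)^a$. So Lemma \ref{nocancel} applies along a residue class of $s$ modulo $4$. It shows that
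\[
\sum_{a\in A}\alpha_a(s)I_j(x^a;s)=0
\]
for all large $s$, and for each of the $m-1$ integers $j$ with $|j|<m$ and $j\equiv m\pmod2$. By \eqref{laplace},
\[
\frac{I_j(x^a;s)}{s^aI_j(1;s)}\longrightarrow\left(\frac\ii2\tan\frac{\pi j}{2m}\right)^a,\qquad 0\le a\le m-2.
\]
The limits form a Vandermonde matrix with distinct nodes. Therefore $\alpha_a(s)=0$ for all $a$ and all large $s$.
\end{proof}

\subsection{Reduction modulo primes}
\begin{proof}[Proof of Theorem \ref{independence}]
We may assume that $P\in\QQ[N,x]$. Suppose that $S_P(N)=R(N)$ for large $N$, where $R$ is rational. Fix an admissible $s$ such that $-1-s$ is not a pole of $R$. Let $p$ be a large prime, and let $N=2p-1-s$, which has the right parity. Since $N\equiv-1-s\pmod p$, the denominator of $R(N)$ is not divisible by $p$.

The prime $p$ divides $(N-1)!$ exactly once. So it divides $\binom{N-1}r$ only when both $r$ and $N-1-r$ are less than $p$, that is, when $r=p-1-s+b$ with $0\le b\le s$. For these terms $x=b-s/2$, and by Wilson's theorem
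\[
r!\,(N-1-r)!\equiv\frac{(-1)^s}{b!\,(s-b)!}\pmod p.
\]
It follows that
\[
0\equiv p^mS_P(N)\equiv\left(\frac{p}{(N-1)!\,s!}\right)^m\Phi_P(s)\pmod p.
\]
The factor before $\Phi_P(s)$ is a unit modulo $p$. As $p$ is an arbitrary large prime, $\Phi_P(s)=0$. By Lemma \ref{Phi}, $P$ is null.
\end{proof}

\section{The order of an individual probability}\label{order}
We keep the conventions of Section \ref{indep}. Let $h=(h_1,\dots,h_{\ell-1})$ be as in \eqref{defK}, and define $h^*$ by
\[
h_j^*=(-1)^j(\ell-j)(3j-2\ell+1).
\]
In this section we prove our main result.

\begin{theorem}\label{main2}
Let $k\ge3$ and $\varphi:S_\ell\to\QQ$, and fix the parity of $N$.
\begin{enumerate}
\item If $h=0$, then $F(N)=\bar\varphi$ for all $N\ge\ell$.
\item If $k=4$, $N$ is odd and $h$ is a multiple of $h^*$, then $F$ is rational.
\item In all other cases, $F$ has order exactly $d=\lfloor(k-1)/2\rfloor$.
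\end{enumerate}
\end{theorem}

We first show that $S_P$ can only have order $0$ or $d$. Then we decide which of the two occurs for the polynomial $K$.

\subsection{The order is either $0$ or $d$}
Let $\mathcal V$ be the $\QQ(N)$-span of $1$ and the basic sums. It contains every $S_P$. Define
\[
(\mathsf EP)(N,x)=\left(\frac{x^2-c^2}{N(N+1)}\right)^mP(N+2,x).
\]
The factor in front equals $w(N+2,r+1)/w(N,r)$. So $S_P(N+2)$ differs from $S_{\mathsf EP}(N)$ only by its two extreme terms, which are rational. In particular, $\mathcal V$ is stable under the shift $N\mapsto N+2$, and all its elements have order at most $d$.

\begin{lemma}\label{dichotomy}
If $P\in\mathcal P$ is not null, then $S_P$ has order exactly $d$.
\end{lemma}

\begin{proof}
We may assume that $P\in\QQ[N,x]$. Suppose that $\sum_{b=0}^\rho\alpha_b(N)S_P(N+2b)$ is rational, with $\alpha_\rho\ne0$ and $\rho<d$. By Theorem \ref{independence}, the polynomial $\sum_b\alpha_b\mathsf E^bP$ is null. We will deduce that $P$ is null.

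\smallskip
{\em Step 1: solutions of the homogeneous recurrence.}
Let $C(x)$ be a complex linear combination of the functions $e^{\ii\pi jx}$, with $|j|<m$ and $j\equiv m\pmod 2$, such that $C(-x)=\eps C(x)$. These $C$ form a space of dimension $d$, and they satisfy $C(x+1)=(-1)^mC(x)$. For $\re z>0$, put $c=(z+1)/2$ and
\begin{equation}\label{barnes}
J_P(z)=\Gamma(z)^{-m}\int_{-\ii\infty}^{\ii\infty}\Gamma(c+x)^m\Gamma(c-x)^m\,C(x)P(z,x)\,dx.
\end{equation}
Since $|j|\le m-2$, the integrand decays exponentially in vertical strips. For large real $z$ the same definition applies to every element of $\mathcal P$, and $J_{\mathsf EP}(z)=(-1)^mJ_P(z+2)$. If $P$ is replaced by $Tq$, then the integrand becomes $H(x+1)-H(x)$, where
\[
H(x)=(-1)^mC(x)\,\Gamma(c+x)^m\Gamma(c+1-x)^mq(x-\tfrac12).
\]
This function is holomorphic for $0\le\re x\le1$, so $J_{Tq}=0$. Therefore
\[
\sum_{b=0}^\rho(-1)^{mb}\alpha_b(z)J_P(z+2b)=0\quad\text{for all large real }z.
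\]
Fix a large real $z_0$. Since $\rho<d$, we can choose $C\ne0$ so that $J_P(z_0+2b)=0$ for $0\le b<\rho$. By the recurrence, $J_P(z_0+2b)=0$ for all $b\ge0$.

\smallskip
{\em Step 2: $J_P$ vanishes identically.}
For real $z$, substitute $x=\ii yz/2$ in \eqref{barnes}, with $y\in\mathbb R$. We estimate the new integrand for complex $z$ with $\re z\ge2$. The points $\zeta=z(1\pm\ii y)/2$ are at distance at least $|z|/2$ from the negative real axis. So Stirling's formula $\Gamma(\zeta+\frac12)=\exp(\zeta\log\zeta-\zeta+O(1))$ holds uniformly, and it gives
\[
\frac{\Gamma(c+x)\Gamma(c-x)}{\Gamma(z)}=O\bigl(|z|^{1/2}e^{\xi(y)\re z}\bigr),\qquad
\xi(y)=\frac12\log\frac{1+y^2}4-y\arctan y.
\]
Further, $C(x)=O\bigl(e^{(m-2)\pi|y|\re z/2}\bigr)$, and $m\xi(y)+(m-2)\pi|y|/2\le B-|y|$ for a constant $B$. Hence the integral over $y$ is holomorphic for $\re z>2$, and it equals $J_P(z)$ there by the identity theorem. Moreover, $z^{-B'}e^{-Bz}J_P(z)$ is bounded in this half-plane for some $B'$. A bounded holomorphic function in a right half-plane that vanishes on an infinite real arithmetic progression is zero (Carlson's theorem). Thus $J_P\equiv0$.

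\smallskip
{\em Step 3: the poles.}
The integrand in \eqref{barnes} has two families of poles, $c+r$ and $-c-r$, where $r=0,1,\dots$. Bending the contour so that it keeps the two families apart, we continue the integral analytically to $\operatorname{Im}c>0$. It is still zero there.

Fix an admissible $s$, and let $c=-s/2+\eta$, with $\eta$ small and $\operatorname{Im}\eta>0$. Move the contour to the line $\re x=(s+1)/2$. This crosses exactly the poles $c+r$ with $0\le r\le s$. The integral over the line stays bounded as $\eta\to0$, and so the sum of these $s+1$ residues stays bounded as well.

Let $C(-s/2+y)=\gamma y^b+O(y^{b+1})$, with $\gamma\ne0$. Up to a nonvanishing factor, $C$ is a polynomial of degree at most $m-2$ in $e^{2\pi\ii x}$, so $b\le m-2$. Since $\eps=(-1)^{ms}$, the function $C(-s/2+y)$ is even in $y$, so $b$ is even. Near the pole $c+r$, put $x=r-s/2+\eta u$. Uniformly on the circle $|u-1|=1$, as $\eta\to0$,
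\begin{gather*}
\Gamma(c-x)\sim\frac{(-1)^r}{r!\,\eta(1-u)},\qquad \Gamma(c+x)\sim\frac{(-1)^{s-r}}{(s-r)!\,\eta(1+u)},\\
C(x)\sim(-1)^{mr}\gamma(\eta u)^b.
\end{gather*}
Hence the sum of the residues is
\[
\eta^{b+1-2m}\left[\frac{(-1)^{ms}\gamma}{s!^m}\,\Phi_P(s)\operatorname*{Res}_{u=1}\frac{u^b}{(1-u^2)^m}+O(\eta)\right].
\]
The exponent $b+1-2m$ is negative. The residue at $u=1$ is a nonzero multiple of $\int_{\mathbb R}y^b(1+y^2)^{-m}\,dy$, which is positive because $b$ is even. So $\Phi_P(s)=0$. This holds for every admissible $s$, and by Lemma \ref{Phi}, $P$ is null.
\end{proof}

\subsection{The statistics with a rational expectation}
Let
\[
K^\eps(N,x)=\tfrac12\bigl(K(N,x)+\eps K(N,-x)\bigr).
\]
Then $K^\eps\in\mathcal P$ and $S_K=S_{K^\eps}$. If $h\ne0$, let $a(h)$ be the least $a\ge0$ such that
\[
\sum_{j=1}^{\ell-1}h_j\binom{\ell-1}{j-1}j^a\ne0.
\]
By the Vandermonde determinant, $a(h)\le\ell-2$.

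\begin{lemma}\label{nullK}
If $h\ne0$ and $K^\eps$ is null, then $m=3$, $\eps=1$ and $a(h)=\ell-3$.
\end{lemma}

\begin{proof}
Let $K^\eps=Tq$. The leading coefficients $m(N+1)+e$ do not vanish for positive $N$. So this polynomial identity can be specialized at any positive integer $N$, of either parity, with $\eps$ unchanged. We choose $N=\ell-1-a$, where $a=a(h)$. For this $N$,
\[
(-1)^j\binom{N-r}{\ell-j}\binom{r-1}{j-1}=\frac{(-1)^\ell}{(\ell-1)!}\binom{\ell-1}{j-1}(r-1)_N\,(r-j+a)_a.
\]
The last factor is a polynomial of degree $a$ in $j$, with leading coefficient $(-1)^a$. By the choice of $a$, it follows that $K$ is a nonzero constant multiple of $(r-1)_N$. The reflection $x\mapsto-x$ takes $(r-1)_N$ to $(-1)^N(r+1)_N$. Thus, with $\eta=(-1)^N\eps$, there is a nonzero polynomial $V$, a multiple of $q(r-N/2)$, such that
\begin{equation}\label{interp}
(r-1)_N+\eta\,(r+1)_N=(r+1)^mV(r+1)-(r-N)^mV(r).
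\end{equation}
By the parities of the $Tx^e$, we have $V(N-r)=(-1)^{m-1}\eps V(r)$. The right-hand side of \eqref{interp} has degree $\deg V+m-1$. The left-hand side has degree $N$ if $\eta=1$, and a smaller degree if $\eta=-1$. It vanishes at $r=1,\dots,N-2$, so for some constant $\gamma$,
\begin{equation}\label{values}
V(r)=\gamma(-1)^{mr}\binom Nr^m,\qquad 1\le r\le N-1.
\end{equation}

Suppose that $m$ is even, so that $\eps=1$. Then $V(N-r)=-V(r)$, and all the values in \eqref{values} are zero. Hence $\deg V\ge N-1$. Comparing degrees, we find that $m=2$, $\eta=1$, $N$ is even, and $V=\beta\,(r-1)_{N-1}$. The leading coefficients in \eqref{interp} give $\beta=2/(3N+1)$, whereas $r=0$ gives $\beta=1/N$. This is a contradiction.

So $m$ is odd. The values in \eqref{values} are zero or alternate in sign, and so $\deg V\ge N-2$. Comparing degrees, we find that $m=3$, $\eta=1$ and $\deg V=N-2$. In particular $N\ge2$, and the leading coefficient of $V$ is $2/(4N+1)$. Setting $r=0$ in \eqref{interp} gives
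\[
V(0)=(-1)^NV(N)=\gamma+(-1)^N\frac{N!}{N^3}.
\]
Let $\Delta$ be the forward difference. The equations $\Delta^NV(0)=0$ and $\Delta^{N-2}V(1)=2(N-2)!/(4N+1)$ now read
\[
(-1)^{N-1}\gamma\sum_{r=0}^N\binom Nr^4=\frac{2\,N!}{N^3},\qquad
(-1)^{N-1}\gamma\sum_{r=0}^N\binom Nr^4r(N-r)=\frac{2\,N!}{4N+1}.
\]
Choose $r$ at random with probability proportional to $\binom Nr^4$. Let $X=2r-N$ and $\mu_e=\ex[X^e]$. The ratio of the last two equations says that $\mu_2=N^2/(4N+1)$.

The odd moments of $X$ vanish. Also $\ex[(X-1)^e(X+N)^4]=0$ for odd $e$, because $r\binom Nr=N\binom{N-1}{r-1}$ and $\binom{N-1}{r-1}$ is symmetric about $X=1$. For $e=1$ and $e=3$ this gives
\begin{align*}
(4N-1)\mu_4&=N^4-(4N^3-6N^2)\mu_2,\\
(4N-3)\mu_6&=N^4+(3N^4-12N^3+6N^2)\mu_2-(4N^3-18N^2+12N-1)\mu_4.
\end{align*}
Therefore
\[
\mu_4=\frac{7N^4}{16N^2-1},\qquad \mu_6=\frac{N^5(-16N^2+91N-48)}{(4N-3)(16N^2-1)}.
\]
With these values, the Cauchy--Schwarz inequality $\mu_4^2\le\mu_2\mu_6$ simplifies to
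\[
(N-2)(8N^2-7N+3)\le0.
\]
Hence $N=2$, which means that $a(h)=\ell-3$ and $\eps=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (1) is immediate from \eqref{F=}.

For (2), let $k=4$ and let $N$ be odd. We may assume that $\ell\ge3$, since $h^*=0$ for $\ell=2$. Let $\varphi_3$ be the statistic on $S_3$ that equals $5$ at the identity, $-1$ at the $3$-cycles, and $0$ elsewhere. It has average $1/2$, and $h=(12,3)$. So
\[
K=3(N-r)(3r-2N+1),\qquad K^\eps=-9x^2-3c^2=-\frac3{2c}\,T1.
\]
By \eqref{tele}, $S_K=-6N^3/(N+1)$, and \eqref{F=} becomes \eqref{sporadic}. The statistic $\tau\mapsto\varphi_3(\tau|_3)$ on $S_\ell$ has the same expectation as $\varphi_3$. By \eqref{projhook}, its vector $h$ is $3(\ell-3)!\,h^*$. Since $F-\bar\varphi$ is a linear function of $h$, part (2) follows.

For (3), equation \eqref{F=} shows that $F$ has the same order as $S_{K^\eps}$. By Lemma \ref{dichotomy}, this order is $d$ unless $K^\eps$ is null. The vectors $h$ for which $K^\eps$ is null form a linear space. By Lemma \ref{nullK}, this space is zero unless $k=4$, $N$ is odd and $\ell\ge3$. In that case the linear form $\sum_jh_j\binom{\ell-1}{j-1}j^{\ell-3}$ is injective on it, so its dimension is at most $1$. It contains $h^*$ by (2) and Theorem \ref{independence}. This completes the proof.
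\end{proof}

\begin{corollary}\label{sep}
For all $k\ge2$ and both parities of $N$, each of the following has order exactly $\lfloor(k-1)/2\rfloor$:
\begin{enumerate}
\item the separation probability $p(N,\vec\ell;k)$, for any $\vec\ell$ with $t\ge2$;
\item the probability that $\sigma|_\ell$ lies in a given nonempty set of permutations of one cycle type, for any $\ell\ge2$.
\end{enumerate}
\end{corollary}

The second item covers the strong separation probabilities, and the probability that $1,\dots,\ell$ are in the same cycle.

\begin{proof}
For $k=2$ this is contained in Theorem \ref{main1}. For $k\ge3$ it suffices to check that $h$ is not a multiple of $h^*$. For $\ell=2$ we have $h\ne0=h^*$. For $\ell\ge3$ we have $|h_1^*|=2(\ell-1)|h_{\ell-1}^*|\ne0$. In the second item, $\chi_\ell^{\ell-1}$ is the sign and $|\chi_\ell^1|\le\ell-1$, so $h_{\ell-1}\ne0$ and $|h_1|\le(\ell-1)|h_{\ell-1}|$. In the first item, \eqref{young} gives $h_1\ne0=h_{\ell-1}$ if $t<\ell$, and the case $t=\ell$ belongs to the second item.
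\end{proof}

{\bf Note.} Let $F_0(N)$ be the probability that $1$ and $2$ are in the same cycle of $\sigma$. By Corollary \ref{sep}, the sequences $1,F_0(N),F_0(N+2),\dots,F_0(N+2d-2)$ form a basis of $\mathcal V$. So this one probability determines the distribution of $\sigma|_\ell$ for every $\ell$, through linear formulas with coefficients in $\QQ(N)$.

\section{Products of permutations with one giant cycle}\label{giant}
In this section $k\ge2$, and the factors need not be maximal cycles. The space $\mathcal V$ is the same as before; for $k=2$ it is $\QQ(N)$.

\begin{theorem}\label{classes}
Fix partitions $\mu^1,\dots,\mu^k$, possibly empty. Let $C_i\subseteq S_N$ be the class whose cycle type consists of $N-|\mu^i|$ and the parts of $\mu^i$. Let $\sigma=\sigma_1\cdots\sigma_k$, with the $\sigma_i$ independent and uniform on the $C_i$. Then, for every $\varphi:S_\ell\to\QQ$ and each parity, $\ex[\varphi(\sigma|_\ell)]$ has the form \eqref{short} for all large $N$. It is rational if $k=2$, or if the sizes $|\mu^i|$ are not all equal.
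\end{theorem}

\begin{proof}
By \eqref{fourier} and \eqref{projgen}, it suffices to treat, for a fixed $\nu\vdash\ell$, the sum over all $\la\supseteq\nu$ of size $N$ of the terms
\begin{equation}\label{term}
\frac{f^{\la/\nu}}{f^\la}\cdot\frac1{(f^\la)^{m-1}}\cdot\frac1{N!}\prod_{\square\in\la/\nu}\bigl(1+\ct(\square)\bigr)\cdot\prod_{i=1}^k\chi^\la(C_i).
\end{equation}
Describe $\la$ by the arm $\alpha$ and the leg $\beta$ of its corner cell, and by the diagram $\bar\la$ that remains when the first row and the first column are removed. If $\chi^\la(C_1)\ne0$, then $\la$ has a hook of length $N-|\mu^1|$, and so $|\bar\la|\le|\mu^1|$. Thus we may also fix $\bar\la$.

The ratio $(N)_\ell f^{\la/\nu}/f^\la$ is the shifted Schur function $s^*_\nu(\la)$, by \cite[Theorem 8.1]{OO}. It is a polynomial in the power sums $\sum_i\bigl[(a_i+\frac12)^e-(-b_i-\frac12)^e\bigr]$ of the Frobenius coordinates $a_i,b_i$ of $\la$; see \cite{KO,OO}. So, with $\bar\la$ fixed, it is a polynomial in $\alpha$ and $\beta$.

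Fix $L$ larger than $\ell$ and all the $|\mu^i|$, and let $L'=L+|\bar\la|$. There are boundedly many terms with $\beta<L$ or $\alpha<L'$. In each of them, $f^\la$ is a polynomial in $N$, and the product over $\la/\nu$ is $N!$ times a rational function of $N$. The values $\chi^\la(C_i)$ are constant for large $N$ of the given parity, by the Murnaghan--Nakayama rule. So these terms are rational.

Now let $\beta\ge L$ and $\alpha\ge L'$. For large $N$, only the corner cell can have hook length $N-|\mu^i|$. Hence $\chi^\la(C_i)=(-1)^\beta\chi^{\bar\la}(\mu^i)$ if $|\bar\la|=|\mu^i|$, and $\chi^\la(C_i)=0$ otherwise. If the sizes $|\mu^i|$ are not all equal, then all these terms vanish and we are done.

In the remaining case, put $D=(\alpha-L')!\,(\beta-L)!/N!$. By the hook length formula, $1/f^\la$ is $D$ times a polynomial in $\alpha$ and $\beta$. The product over $\la/\nu$ is a constant, possibly zero, times $(-1)^\beta(\alpha+1)!\,(\beta-1)!$. So \eqref{term} equals $(-1)^{m\beta}D^m/(N)_\ell$ times a polynomial in $\alpha$ and $\beta$. Set
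\[
r=\beta-L,\qquad N'=N-2L-2|\bar\la|.
\]
Then $\alpha-L'=N'-1-r$, and the sum of our terms is $S_P(N')$ for some $P\in\QQ(N)[x]$. The shift $N\mapsto N+2$ is an injective semilinear map of the finite-dimensional space $\mathcal V$ into itself, and so it is onto. Since $N-N'$ is an even constant, $S_P(N')$ belongs to $\mathcal V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDMS} O. Bernardi, R. R. X. Du, A. H. Morales and R. P. Stanley, Separation probabilities for products of permutations, {\em Combin. Probab. Comput.} {\bf 23} (2014), 201--222.

\bibitem{BP} M. B\'ona and B. Pittel, On the cycle structure of the product of random maximal cycles, {\em S\'em. Lothar. Combin.} {\bf 80} (2019), Article B80b; arXiv:1601.00319.

\bibitem{deBruijn} N. G. de Bruijn, {\em Asymptotic Methods in Analysis}, North-Holland, Amsterdam, 1958.

\bibitem{Chen} R. X. F. Chen, A versatile combinatorial approach of studying products of long cycles in symmetric groups, arXiv:1910.03571.

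\bibitem{Desai} A. Desai, Separation probabilities for products of two random cycles, arXiv:2612.04448.

\bibitem{FR} V. F\'eray and A. Rattan, On products of long cycles: short cycle dependence and separation probabilities, {\em J. Algebraic Combin.} {\bf 42} (2015), 183--224.

\bibitem{HMZ} Q.-H. Hou, Y.-P. Mu and D. Zeilberger, Polynomial reduction and supercongruences, {\em J. Symbolic Comput.} {\bf 103} (2021), 127--140.

\bibitem{KO} S. Kerov and G. Olshanski, Polynomial functions on the set of Young diagrams, {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 319} (1994), 121--126.

\bibitem{KOV} S. Kerov, G. Olshanski and A. Vershik, Harmonic analysis on the infinite symmetric group, {\em Invent. Math.} {\bf 158} (2004), 551--642.

\bibitem{Mui} H. Mui, Coalescence probabilities of cycle products, arXiv:2409.01415.

\bibitem{OO} A. Okounkov and G. Olshanski, Shifted Schur functions, {\em St. Petersburg Math. J.} {\bf 9} (1998), 239--300.

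\bibitem{OV} A. Okounkov and A. Vershik, A new approach to representation theory of symmetric groups, {\em Selecta Math. (N.S.)} {\bf 2} (1996), 581--605.

\bibitem{Stanley} R. P. Stanley, {\em Enumerative Combinatorics, Volume 2}, Cambridge University Press, 1999.

\bibitem{Stanley2} R. P. Stanley, Two enumerative results on cycles of permutations, {\em European J. Combin.} {\bf 32} (2011), 937--943.

\bibitem{Stoll} M. Stoll, Bounds for the length of recurrence relations for convolutions of P-recursive sequences, {\em European J. Combin.} {\bf 18} (1997), 707--712.

\bibitem{SZ} A. Straub and W. Zudilin, Sums of powers of binomials, their Ap\'ery limits, and Franel's suspicions, arXiv:2112.09576.

\bibitem{Sury} B. Sury, Sum of the reciprocals of the binomial coefficients, {\em European J. Combin.} {\bf 14} (1993), 351--353.

\end{thebibliography}

\end{document}
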